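\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\R}{\mathbf{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}_+}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
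\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\bPsi}{\boldsymbol{\Psi}}
\newcommand{\bUps}{\boldsymbol{\Upsilon}}
\newcommand{\ym}{\mathrm{ym}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}

\title[Uniqueness of gauge covariant renormalisation]
{A short proof of uniqueness of the gauge covariant renormalisation
of stochastic 3D Yang--Mills--Higgs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chevyrev and Shen showed that only one mass renormalisation makes the 3D
stochastic Yang--Mills--Higgs flow gauge covariant. Any other choice is
detected at time $t$ by a regularised Wilson loop, with a discrepancy of order
at least $t^{1+r}$ for every $r>0$. We give a short proof of their theorem and
improve the lower bound to order $t$. On constant gauge fields, a wrong mass
turns a gauge transformation into a translation of the initial condition of
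size $t$, and a telescoping sum shows that one such translation is visible.
Beyond the solution theory of Chandra, Chevyrev, Hairer and Shen, the argument
needs only Lipschitz estimates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Langevin dynamic of three-dimensional Yang--Mills (YM) theory, in DeTurck
gauge, is the limit as $\eps\downarrow0$ of the solutions to
\begin{equation}\label{eq:SYM}
\partial_t A_i=\Delta A_i+[A_j,2\partial_jA_i-\partial_iA_j+[A_j,A_i]]
+(C^\eps_{\mathsf A}A)_i+\xi^\eps_i .
\end{equation}
Here $A$ is a $1$-form on the torus $\T^3=\R^3/\mathbf Z^3$ with values in the
Lie algebra $\g$ of a compact group, and $\xi^\eps$ is a mollified white noise.
Chandra, Chevyrev, Hairer and Shen \cite{CCHS} constructed this limit locally in
time, also in the presence of a Higgs field, and found operators
$C^\eps_{\mathsf A}$ for which it is gauge covariant in law.

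Adding a fixed operator $c$ to $C^\eps_{\mathsf A}$ does not affect convergence.
Chevyrev and Shen \cite{CS3} proved that it destroys gauge covariance unless
$c=0$. More precisely, for every $r>0$ and small $t$, there are two gauge
equivalent initial conditions for which the expectations of a regularised Wilson
loop at time $t$ differ by at least a multiple of $t^{1+r}$. The purpose of this
paper is to give a short proof of that theorem, with $t$ in place of $t^{1+r}$.

\medskip\noindent\textbf{Motivation and related results.}
The two-dimensional version of the theorem, \cite[Thm.~8.1]{CS2}, was used there
to identify the scaling limit of lattice dynamics. One hopes for a similar
application in three dimensions, where the Abelian case is treated in
\cite{CQS}. For the regularisation of Wilson loops by the YM heat flow, see
\cite{CG,CC,CCHS}.

The proof in \cite{CS3} computes the leading term of the discrepancy. To do so
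it expands the SPDE to fifth order, builds a finer state space with its own
stochastic estimates, expands the holonomy in Young integrals, and selects a
gauge transformation by the Chow--Rashevskii theorem. We do not compute the
leading term, and so need none of these steps.

Two ideas are taken from that work. The first, used already in \cite{CS2}, is to
rewrite the problem as an equation with an additional drift. The second is to
take the initial condition proportional to this drift. Our gauge transformation
is modelled on the Abelian case, for which see \cite[Sec.~1.4]{Che}. No estimate
proved in \cite{CS3} is used.

\subsection{Background and setup}

Let $G\subset\mathrm U(N)$ be a compact connected Lie group whose Lie algebra
$\g$ carries an $\Ad$-invariant inner product. Let $\mathbf V$ be a Euclidean
space, possibly $\{0\}$, on which $G$ acts orthogonally, and put
$E=\g^3\oplus\mathbf V$. We write $L_G(F)$ for the linear maps on $F$ that
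commute with $G$. An element of $L_G(\g)$ acts block diagonally on $\g^3$.

Let $\xi$ be an $E$-valued white noise on $\R\times\T^3$. Let
$\xi^\eps=\chi^\eps*\xi$, where $\chi$ is a non-anticipative mollifier (one
supported in positive times) and $\chi^\eps$ is its parabolic rescaling. The
stochastic Yang--Mills--Higgs equation for $X=(A,\Phi)$ consists of
\eqref{eq:SYM}, with $-\mathbf B((\partial_i\Phi+A_i\Phi)\otimes\Phi)$ added to
the right-hand side, and
\[
\partial_t\Phi=\Delta\Phi+2A_j\partial_j\Phi+A_j^2\Phi-|\Phi|^2\Phi
+C^\eps_\Phi\Phi+\xi^\eps_{\mathrm H}.
\]
The map $\mathbf B$ is defined by
$\langle\mathbf B(p\otimes p'),v\rangle_\g=\langle p,vp'\rangle_{\mathbf V}$.
We abbreviate the system to
\begin{equation}\label{eq:SYMH}
\partial_tX=\Delta X+X\partial X+X^3+C^\eps X+\xi^\eps ,
\end{equation}
and throughout we take
\[
C^\eps=(C^\eps_{\mathsf A},C^\eps_\Phi)
=(C^\eps_{\mathrm{YM}}+\check C+c,\ C^\eps_{\mathrm{Higgs}}+\mathring C_\Phi).
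\]
Here $C^\eps_{\mathrm{YM}}$ and $C^\eps_{\mathrm{Higgs}}$ are the BPHZ constants,
$\check C\in L_G(\g)$ is the gauge covariant constant of \cite[Thm.~6.1]{CCHS},
and $c\in L_G(\g^3)$ and $\mathring C_\Phi\in L_G(\mathbf V)$ are arbitrary.

By \cite[Thm.~1.7]{CCHS}, the solution started from a smooth $x$ converges in
probability to a process $X^x=(A^x,\Phi^x)$ that does not depend on $\chi$. It
lives in a metric space $\cS$ of distributions until it blows up, and then stays
in a cemetery state $\dagger$.

Write $\G^\rho=\cC^\rho(\T^3,G)$. The action
\[
g\cdot(A,\Phi)=(\Ad_gA-(\dd g)g^{-1},\ g\Phi)
\]
extends to a continuous action of $\G^\rho$ on $\cS$ for some
$\rho\in(\frac12,1)$, see \cite[Thm.~1.2]{CCHS}.

The YM heat flow $\cF_s(A)$ is the solution at time $s$, started from $A$, of
\eqref{eq:SYM} without its last two terms. It is smooth for $s>0$. We set it to
$\dagger$ after blow-up, and also if $A=\dagger$. For a smooth loop
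$\ell\colon[0,1]\to\T^3$, the Wilson loop is
\[
W_\ell(A)=\Tr y_1,\qquad
\dot y_\tau=y_\tau\langle A(\ell_\tau),\dot\ell_\tau\rangle,\quad y_0=1,
\]
with the convention $W_\ell(\dagger)=0$. Thus $|W_\ell|\le N$. If
$(A,\Phi)\in\cS$ and $(\bar A,\bar\Phi)=g\cdot(A,\Phi)$ with $g\in\G^\rho$, then
by \cite[Thm.~1.2 and Prop.~2.15]{CCHS},
\begin{equation}\label{eq:invariance}
W_\ell[\cF_s(A)]=W_\ell[\cF_s(\bar A)]
\quad\text{whenever }\cF_s(A),\cF_s(\bar A)\neq\dagger .
\end{equation}

The effect of a gauge transformation on $X^x$ is described by the system
\begin{equation}\label{eq:forced}
\begin{aligned}
\partial_tX&=\Delta X+X\partial X+X^3+C^\eps X+(cH,0)+\xi^\eps,\\
(\partial_t\tilde g)\tilde g^{-1}&=\partial_jH_j+[A_j,H_j],
\qquad H=(\dd\tilde g)\tilde g^{-1}.
\end{aligned}
\end{equation}
For smooth initial data $(x,g)$, its solution converges in probability, as a
process in $\cS\times\G^\rho$ with possible blow-up \cite[Lem.~C.1]{CCHS}. We
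denote the first component of the limit by $X^{x,g}=(A^{x,g},\Phi^{x,g})$, and
set it to $\dagger$ once either component has blown up. Note that $X^{x,1}=X^x$.

\begin{theorem}[{\cite[Thm.~6.1]{CCHS}}]\label{thm:cov}
Let $x$ and $g$ be smooth. One can couple $X^x$ with a copy of the limiting
solution $(X^{g\cdot x,g},\tilde g)$ of \eqref{eq:forced} so that
$X^{g\cdot x,g}_t=\tilde g_t\cdot X^x_t$ as long as neither has blown up.
\end{theorem}

This form of the result is read off as follows. Transform the solution of
\eqref{eq:SYMH} by the gauge transformation $\tilde g$ that starts from $g$ and
for which the second line of \eqref{eq:forced} holds for the transformed field.
That field solves the first line with $(C^\eps_{\mathsf A}H,0)+\tilde g\xi^\eps$
in place of $(cH,0)+\xi^\eps$. The cited theorem states that the limit is
unchanged if these terms are replaced by $(cH,0)+\chi^\eps*(\tilde g\xi)$. In the
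resulting system $\tilde g$ is adapted and acts orthogonally, so $\tilde g\xi$ is
a white noise. Finally, the gauge relation passes to the limit by continuity of
the action.

\begin{remark}
The statements in \cite{CCHS} are written for block diagonal $c$. We use them for
$c\in L_G(\g^3)$, exactly as \cite{CS3} does; see also \cite[Thm.~1.14]{Che}.
The proofs are unchanged, for the following reason. The operator $c$ enters the
abstract fixed point problems only through bounded linear terms, so only the
counterterms could be affected. Passing through a linear term raises the degree
of a tree by two. Hence a tree of negative degree with at least two noises can
involve $c$ only if it comes from the lowest quadratic tree, of degree just
below $-2$, by inserting one integration. Such trees are odd under spatial
reflection and carry no counterterm. (We may take $\chi$ even in space.)
\end{remark}

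\subsection{Main result}

We identify elements of $E$ and of $\g^3$ with constant functions on $\T^3$.

\begin{theorem}\label{thm:main}
Let $c\in L_G(\g^3)$ be non-zero. There exist $\sigma,\beta,s_0>0$,
$t_0\in(0,1)$ with $t_0^\beta\le s_0$, a smooth loop $\ell$, and $g\in\G^\infty$
with the following property. For all $t\in(0,t_0)$ and $s\in[t^\beta,s_0]$,
there is a constant $x\in E$ with $|x|<1/\sigma$ such that
\begin{equation}\label{eq:main}
\big|\E W_\ell[\cF_s(A^x_t)]-\E W_\ell[\cF_s(A^{g\cdot x}_t)]\big|\ge\sigma t .
\end{equation}
\end{theorem}

\begin{remark}
We have $|x|_{\cC^3}=|x|$ and $t\ge t^{1+r}$. The choice $s=t^\beta$ therefore
gives the main theorem of \cite{CS3}, for all $r>0$ at once. Theorem
\ref{thm:main} also allows the regularisation time $s$ to stay fixed as
$t\downarrow0$.
\end{remark}

All the analysis is contained in the next proposition. When $x=(a,0)$, we write
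$a$ for $x$ in superscripts.

\begin{proposition}\label{prop:main}
Let $R>0$ and let $\ell$ be a smooth loop. There exist $\beta\in(0,\frac1{10}]$
and $s_0,t_0>0$ such that the following estimates hold uniformly over
$t\in(0,t_0)$, $s\in[t^\beta,s_0]$, $a,h\in\g^3$ with $|a|,|h|,|a+tch|\le R$, and
$g\in\G^\infty$ with $(\dd g)g^{-1}\equiv h$:
\begin{align}
\Prob[\cF_s(A^{a,g}_t)=\dagger]&=O(t^2),\label{eq:alive}\\
\E W_\ell[\cF_s(A^{a,g}_t)]&=W_\ell[\cF_s(a)]+O(t^{2\beta/3}),\label{eq:zero}\\
\E W_\ell[\cF_s(A^{a,g}_t)]&=\E W_\ell[\cF_s(A^{a+tch}_t)]+O(t^{1+2\beta/3}).
\label{eq:shift}
\end{align}
\end{proposition}

Taking $g=1$ and $h=0$ shows that \eqref{eq:alive} and \eqref{eq:zero} also apply
to $A^a$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the loop and the gauge transformation.}
Every element of $\g$ lies in the Lie algebra of a torus in $G$, and that algebra
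is spanned by the kernel of the exponential map. Hence $\{v\in\g:e^v=1\}$ spans
$\g$. Write $c$ as a $3\times3$ matrix with entries in $L_G(\g)$. Since
$c\neq0$, there are indices $i,j$ and $v\in\g$ with $e^v=1$ and
$w:=c_{ij}v\ne0$. Define
\[
g(y)=e^{y_jv},\qquad \ell_\tau=\tau e_i,\qquad
h=(\dd g)g^{-1}=v\,\dd y_j,\qquad b=ch ,
\]
where $e_i$ is the $i$-th unit vector and there is no summation. Then
$g\in\G^\infty$, the forms $h$ and $b$ are constant, and $b_i=w$.

Each $T\in L_G(\g)$ satisfies $[Tv_1,v_2]=T[v_1,v_2]=[v_1,Tv_2]$. The components
of $b$ are images of $v$ under such maps, so they commute with $v$ and with one
another. Consequently, for all $\lambda\in\R$,
\begin{equation}\label{eq:algebra}
g\cdot(\lambda b+h,0)=(\lambda b,0),\qquad
\cF_s(\lambda b)=\lambda b,\qquad
W_\ell(\lambda b)=\Tr e^{\lambda w}.
\end{equation}
As $w$ is skew-Hermitian and non-zero, we can fix $\lambda_*\in(0,1]$ with
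$m:=|\Tr e^{\lambda_*w}-N|>0$.

\emph{Step 2: the discrepancy is an increment.}
We apply Proposition \ref{prop:main} with $R=|b|+|h|$. For $t,s$ as in that
proposition, put
\[
\varphi(\lambda)=\E W_\ell[\cF_s(A^{\lambda b}_t)].
\]
Let $\lambda\in[0,1-t]$ and $x=(\lambda b+h,0)$, so that
$g\cdot x=(\lambda b,0)$. Under the coupling of Theorem \ref{thm:cov}, the
variables $W_\ell[\cF_s(A^x_t)]$ and $W_\ell[\cF_s(A^{\lambda b,g}_t)]$ agree
outside an event of probability $O(t^2)$, by \eqref{eq:invariance} and
\eqref{eq:alive}. Both are bounded by $N$. Since
$\lambda b+tch=(\lambda+t)b$, it follows from \eqref{eq:shift} that
\begin{equation}\label{eq:increment}
\E W_\ell[\cF_s(A^x_t)]-\E W_\ell[\cF_s(A^{g\cdot x}_t)]
=\varphi(\lambda+t)-\varphi(\lambda)+O(t^{1+2\beta/3}).
\end{equation}

\emph{Step 3: one increment is large.}
By \eqref{eq:zero} and \eqref{eq:algebra}, we have
$\varphi(\lambda)=\Tr e^{\lambda w}+O(t^{2\beta/3})$ uniformly in
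$\lambda\in[0,1]$. Let $n=\lfloor\lambda_*/t\rfloor$. For $t$ small, uniformly in
$s$,
\[
\sum_{k=0}^{n-1}|\varphi(kt+t)-\varphi(kt)|\ge|\varphi(nt)-\varphi(0)|\ge m/2 .
\]
There are at most $1/t$ terms, so one of them is at least $mt/2$. Take
$\lambda=kt$ for that term in \eqref{eq:increment}. After decreasing $t_0$, we
obtain \eqref{eq:main} with $\sigma=\min\{m/4,1/(R+1)\}$.
\end{proof}

\subsection{Idea of proof}

It remains to prove Proposition \ref{prop:main}. Estimate \eqref{eq:zero} is
continuity at time zero, with a rate. The reason for \eqref{eq:shift} is that,
on a short time interval, the drift $cH$ in \eqref{eq:forced} stays close to the
constant $ch$. Its total effect by time $t$ is close to $tch$, and one may as
well add this amount at time zero. The two solutions then differ by about $t$ on
the whole interval. The nonlinearity is a contraction with a constant that is a
positive power of $t$, so it changes their difference by only $o(t)$.

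Section \ref{sec:SPDE} makes this precise. Section \ref{sec:flow} shows that the
regularised Wilson loop is Lipschitz with constant $O(s^{-1/3})$, a loss we can
afford when $s\ge t^\beta$. Both sections are pathwise, and expectations are
taken in Section \ref{sec:end}.

\subsection{Notation}

We write $P_t$ for the heat semigroup on $\T^3$ and $X^\ym$ for the
$\g^3$-component of $X$. For $\alpha<0$ we use the norm
$|f|_{\cC^\alpha}=\sup_{u\in(0,1)}u^{-\alpha/2}|P_uf|_\infty$. Then
$|f|_{\cC^\alpha}\le|f|_\infty$ and
$|\nabla P_uf|_\infty\lesssim u^{(\alpha-1)/2}|f|_{\cC^\alpha}$. Implicit
constants are deterministic unless stated otherwise. They may depend on $R$,
$\ell$ and the parameters of the equation, but not on $t,s,a,h,g$.

\section{Short-time estimates for the SPDE}\label{sec:SPDE}

\subsection{The fixed point problem}

We recall how the limit of \eqref{eq:forced} is constructed in
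\cite[Sec.~5.2 and Lem.~C.1]{CCHS}; a summary is given in \cite[Sec.~2.1]{CS3}.
Fix $\kappa\in(0,\frac1{100}]$ small enough that \eqref{eq:kappa} below holds,
and put $\gamma=\frac32+2\kappa$. Let $Z$ be the BPHZ model, in which the noise
has degree $-\frac52-\kappa$.

For $t\le\frac12$, $\gamma'>0$ and $\alpha\le0$, let $\D^{\gamma'}_\alpha$ be the
space $\D^{\gamma',\alpha}$ of \cite[Sec.~6]{Hai} on $(0,2t]\times\T^3$, with
values in a sector of regularity $\alpha$. We write $\|\cdot\|$ for the norm of
$\D^\gamma_0$. The reconstruction of $f\in\D^\gamma_0$ is a continuous function
with $|\cR f|_\infty\le\|f\|$. Let $\cP$ and $\cP'$ denote integration against
the heat kernel and its spatial derivative, and let $\one$ be the indicator of
positive times.

We use two standard facts from \cite[Sec.~6, Thm.~7.1 and Lem.~7.3]{Hai}. In
both, the constants are uniform in $t$ and polynomial in the size of $Z$.
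\begin{enumerate}
\item Multiplication and differentiation are bounded maps
\[
\D^{\gamma_1}_{\alpha_1}\times\D^{\gamma_2}_{\alpha_2}\to
\D^{(\gamma_1+\alpha_2)\wedge(\gamma_2+\alpha_1)}_{\alpha_1+\alpha_2},
\qquad
\D^{\gamma_1}_{\alpha_1}\to\D^{\gamma_1-1}_{\alpha_1-1},
\]
and so is lowering either exponent.
\item For non-integer $\alpha\in(-2,0)$ and for $\alpha'\in(-1,0)$,
\begin{equation}\label{eq:Schauder}
\|\cP\one f\|\lesssim t^{1+\alpha/2}|f|_{\D^\kappa_\alpha},\qquad
\|\cP'\one f\|\lesssim t^{(1+\alpha')/2}|f|_{\D^{1+\kappa}_{\alpha'}} .
\end{equation}
\end{enumerate}

Let $\Psi$ solve $\partial_t\Psi=\Delta\Psi+\xi$ with $\Psi_0=0$. Let
$\Upsilon_t=\int_0^tP_{t-u}(\Psi\partial\Psi)_u\,\dd u$, defined by mollification
in \cite[Lem.~5.18]{CCHS}. These are the reconstructions of modelled
distributions $\bPsi\in\D^\gamma_{-1/2-\kappa}$ and $\bUps\in\D^\gamma_{-2\kappa}$
defined up to time $1$. Let $K$ be one plus the sum of their norms and the size
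of $Z$. The random variable $K$ has moments of all orders \cite[Sec.~5]{CCHS}.

The $1$-form $H$ in \eqref{eq:forced} solves
\[
\partial_tH_i=\Delta H_i-[H_j,\partial_jH_i]+[[A_j,H_j],H_i]+\partial_i[A_j,H_j].
\]
Suppose that $X_0=(a,0)$ and $H_0=h$ are constant, and regard $\g^3$ as a
subspace of $E$. The fixed point problem for
$(\cV,\cH)\in\D^\gamma_0\times\D^\gamma_0$ is then
\begin{equation}\label{eq:FP}
\cV=a+\cM(\cV)+c\,\cP\one\cH,\qquad \cH=h+\cM'(\cV,\cH).
\end{equation}
Here, with $\cY=\bUps+\cV$, $\cX=\bPsi+\cY$ and
$\mathring C=(\check C+c,\mathring C_\Phi)$,
\begin{align*}
\cM(\cV)&=\cP\one\big(\cY\partial\bPsi+\bPsi\partial\cY+\cY\partial\cY
+\cX^3+\mathring C\cX\big),\\
\cM'(\cV,\cH)&=\cP\one\big(\cH\partial\cH+\cX\cH^2\big)+\cP'\one(\cX\cH).
\end{align*}
If \eqref{eq:FP} has a solution on $(0,2t]$, then the limit of \eqref{eq:forced}
has not blown up by time $t$, and on $(0,t]$ it is given by
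\[
X^{a,g}=\Psi+\Upsilon+\cR\cV,\qquad H=\cR\cH .
\]

\subsection{Trading the drift for an initial condition}

\begin{lemma}\label{lem:SPDE}
There exists $\theta>0$ such that the following holds for all sufficiently small
$t$, on the event $\{K\le t^{-\theta}\}$. For $a,h,g$ as in Proposition
\ref{prop:main}, neither $X^{a,g}$ nor $X^{a+tch}$ has blown up by time $t$, and
\begin{align}
|X^{a,g}_t-a-\Psi_t-\Upsilon_t|_\infty&\lesssim t^{1/5},\label{eq:small}\\
|X^{a,g}_t-X^{a+tch}_t|_\infty&\lesssim t^{11/10}.\label{eq:close}
\end{align}
\end{lemma}

\begin{proof}
Consider $\cV,\cH$ in the ball of radius $R+1$ in $\D^\gamma_0$. Then
$\cY\in\D^\gamma_{-2\kappa}$ and $\cX\in\D^\gamma_{-1/2-\kappa}$. By (i), every
term to which $\cP$ is applied in $\cM$ or $\cM'$ lies in
$\D^\kappa_{-3/2-3\kappa}$. The worst ones are $\cY\partial\bPsi$,
$\bPsi\partial\cY$ and $\cX^3$. Also $\cX\cH\in\D^{1+\kappa}_{-1/2-\kappa}$ and
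$\cH\in\D^\kappa_{-2\kappa}$.

All these terms are polynomials in $(\cV,\cH)$. By \eqref{eq:Schauder}, there is
thus $q\ge1$ such that, on the ball, the size and the Lipschitz constant of
$\cM$ and $\cM'$ are $O(K^qt^{1/4-3\kappa/2})$, while $c\,\cP\one$ has operator
norm $O(K^qt^{1-\kappa})$. Take $\theta=1/(100q)$. For $t$ small and
$K\le t^{-\theta}$, these two bounds are at most $t^{1/5}$ and $t^{9/10}$
respectively.

The right-hand side of \eqref{eq:FP} is therefore a contraction of the ball, and
its fixed point satisfies
\begin{equation}\label{eq:apriori}
\|\cV-a\|+\|\cH-h\|\lesssim t^{1/5}.
\end{equation}
This proves \eqref{eq:small}.

The same argument applies to the data $(a+tch,0)$. Since $\cM'(\cdot,0)=0$, the
fixed point for these data has the form $(\bar\cV,0)$. Subtracting the two
equations gives
\[
\cV-\bar\cV=\big[\cM(\cV)-\cM(\bar\cV)\big]+\big[c\,\cP\one\cH-tch\big].
\]
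The first bracket has norm at most $t^{1/5}\|\cV-\bar\cV\|$, and the second has
norm $O(t^{9/10})$. Hence $\|\cV-\bar\cV\|\lesssim t^{9/10}$, and the first
bracket is in fact $O(t^{11/10})$. The reconstruction of the second bracket at
time $t$ is
\[
c\int_0^tP_{t-u}(H_u-h)\,\dd u ,
\]
which is $O(t^{6/5})$ in $L^\infty$ by \eqref{eq:apriori}. Since
$X^{a,g}-X^{a+tch}=\cR(\cV-\bar\cV)$, we obtain \eqref{eq:close}.
\end{proof}

\section{Regularised Wilson loops}\label{sec:flow}

The YM heat flow is solved in \cite[Sec.~2.1]{CCHS} on a space $\cI$, which
contains the $\g^3$-components of elements of $\cS$. Its metric is
\[
\Theta(A,\bar A)=|A-\bar A|_{\cC^\eta}
+\sup_{u\in(0,1)}u^\delta|\cN_u(A)-\cN_u(\bar A)|_{\cC^\zeta},
\]
where $\cN_u(A)=P_uA\otimes\nabla P_uA$. We write $\Theta(A)=\Theta(A,0)$. The
exponents satisfy $\delta\in(0,1)$ and
\[
-\tfrac23<\eta<-\tfrac12<\mu:=\zeta+2(1-\delta)<0,\qquad \eta+\mu>-1 .
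\]
We take $\delta$ close to $1$ and $\kappa$ small, so that
\begin{equation}\label{eq:kappa}
\eta-2\kappa\ge1-2\delta .
\end{equation}

We need the following well-posedness result, \cite[Prop.~2.9]{CCHS}. For every
$L>0$ there is $s_0\in(0,1)$ such that, on the ball
$\{A\in\cI:\Theta(A)\le L\}$ and for $s\in(0,s_0]$, one has
$\cF_s(A)\ne\dagger$, and the map $A\mapsto\cF_s(A)-P_sA$ is Lipschitz into
$L^\infty$ with constant $O(s^{\mu/2})$.

\begin{lemma}\label{lem:Wilson}
For $A,\bar A$ in this ball and $s\in(0,s_0]$,
\[
\big|W_\ell[\cF_s(A)]-W_\ell[\cF_s(\bar A)]\big|\lesssim_L s^{-1/3}\,\Theta(A,\bar A).
\]
\end{lemma}

\begin{proof}
Put $B=\cF_s(A)$ and $\bar B=\cF_s(\bar A)$. We have
$|P_s(A-\bar A)|_\infty\le s^{\eta/2}\Theta(A,\bar A)$ and $\mu>\eta>-\frac23$.
Hence $|B-\bar B|_\infty\lesssim_L s^{-1/3}\Theta(A,\bar A)$. The holonomies
$y,\bar y$ of $B,\bar B$ along $\ell$ are unitary and satisfy
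\[
\frac{\dd}{\dd\tau}\big(y_\tau\bar y_\tau^{-1}\big)
=y_\tau\langle(B-\bar B)(\ell_\tau),\dot\ell_\tau\rangle\bar y_\tau^{-1}.
\]
Thus $|y_1-\bar y_1|\lesssim|B-\bar B|_\infty$, and we take the trace.
\end{proof}

We also need the elementary stability of $\Theta$ under regular perturbations.
A similar bound appears in \cite[Sec.~5.1]{CS3}.

\begin{lemma}\label{lem:Theta}
\begin{enumerate}
\item If $|A|_{\cC^\eta}\le L$ and $|f|_{\cC^{-2\kappa}}\le1$, then
$\Theta(A+f,A)\lesssim_L|f|_{\cC^{-2\kappa}}$.
\item If $a$ is constant with $|a|\le L$, then
$\Theta(a+\psi,a)\lesssim_L\Theta(\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write
\[
\cN_u(A+f)-\cN_u(A)=P_uA\otimes\nabla P_uf+P_uf\otimes\nabla P_u(A+f).
\]
In $L^\infty$, and hence in $\cC^\zeta$, this is at most a multiple of
$u^{(\eta-2\kappa-1)/2}|f|_{\cC^{-2\kappa}}$. The exponent is at least $-\delta$
by \eqref{eq:kappa}. For (ii), we have
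$\cN_u(a+\psi)-\cN_u(a)=\cN_u(\psi)+a\otimes\nabla P_u\psi$. The last term is
$O(u^{(\eta-1)/2}|\psi|_{\cC^\eta})$, and again the exponent is at least
$-\delta$.
\end{proof}

\section{Finishing the proof}\label{sec:end}

The processes $\Psi$ and $\Upsilon$ start from zero. They are H\"older continuous
in time, with moments of all orders, for the metric $\Theta$ and the norm of
$\cC^{-2\kappa}$ respectively \cite[Sec.~3.1 and Lem.~5.18]{CCHS}. In particular,
there is $\beta\in(0,\frac1{10}]$ such that, for every $p\ge1$ and uniformly in
$t\in(0,1)$,
\begin{equation}\label{eq:moments}
\E\big[\big(\Theta(\Psi^\ym_t)+|\Upsilon_t|_{\cC^{-2\kappa}}\big)^p\big]
\lesssim_p t^{2\beta p}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:main}]
With $\theta$ from Lemma \ref{lem:SPDE}, let
\[
Q_t=\{K\le t^{-\theta}\}\cap
\{\Theta(\Psi^\ym_t)+|\Upsilon_t|_{\cC^{-2\kappa}}\le t^\beta\}.
\]
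By Markov's inequality, \eqref{eq:moments} and the moment bounds on $K$, we have
$\Prob[Q_t^c]=O(t^2)$.

Suppose that $t$ is small and that $Q_t$ holds. By \eqref{eq:small},
$A^{a,g}_t=a+\Psi^\ym_t+f$ with $|f|_{\cC^{-2\kappa}}\lesssim t^\beta$. Both parts
of Lemma \ref{lem:Theta} then give
\[
\Theta(A^{a,g}_t,a)\le\Theta(a+\Psi^\ym_t+f,\,a+\Psi^\ym_t)
+\Theta(a+\Psi^\ym_t,\,a)\lesssim t^\beta .
\]
By \eqref{eq:close} and Lemma \ref{lem:Theta}(i),
\[
\Theta(A^{a+tch}_t,A^{a,g}_t)\lesssim t^{11/10}\le t^{1+\beta}.
\]
Since $\Theta(a)=|a|\le R$, the three fields $a$, $A^{a,g}_t$ and $A^{a+tch}_t$
lie in the ball of radius $L=R+1$ in $\cI$. Let $s_0$ be the time associated with
this ball in Section \ref{sec:flow}. For $s\le s_0$ none of their heat flows has
blown up, which proves \eqref{eq:alive}.

If moreover $s\ge t^\beta$, then $s^{-1/3}\le t^{-\beta/3}$. Lemma
\ref{lem:Wilson} shows that, on $Q_t$,
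\begin{align*}
\big|W_\ell[\cF_s(A^{a,g}_t)]-W_\ell[\cF_s(a)]\big|&\lesssim t^{2\beta/3},\\
\big|W_\ell[\cF_s(A^{a,g}_t)]-W_\ell[\cF_s(A^{a+tch}_t)]\big|&\lesssim t^{1+2\beta/3}.
\end{align*}
Outside $Q_t$ both left-hand sides are at most $2N$. Taking expectations gives
\eqref{eq:zero} and \eqref{eq:shift}.
\end{proof}

\end{document}
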